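\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title{An elementary proof of quantitative unique continuation and observability from equidistributed sets for the diffusion equation in $\mathbb R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan, Yu and Zhang proved a H\"older estimate of unique continuation at one time, and an observability inequality, for the diffusion equation with Lipschitz coefficients in $\R^N$ observed on an equidistributed measurable set. Their proof and the later one of Burq and Moyano both rest on the Logunov--Malinnikova theorem on propagation of smallness for gradients. We give a short proof that does not use this theorem. Its only unique continuation ingredient is the classical doubling inequality, which is proved in the appendix. Measurable sets are reached by subdividing a cube once and looking at the subcube on which the solution is largest.
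\end{abstract}

\noindent\textbf{Keywords.} Unique continuation, Observability, Doubling index, Diffusion equation.
\medskip

\noindent\textbf{2020 AMS Subject Classifications.} 35B60, 35K10, 93B07.

\tableofcontents

\section{Introduction}

Fix an integer $N\geq1$. We study the Cauchy problem
\begin{equation}\label{heat}
\begin{cases}
\partial_tu-\dv(A(x)\nabla u)=0&\text{in }\R^N\times(0,+\infty),\\
u(\cdot,0)=u_0\in L^2(\R^N),
\end{cases}
\end{equation}
where $A=(a_{jk})$ is real and symmetric and, for some $\lambda\geq1$,
\begin{equation}\label{coef}
|a_{jk}(x)-a_{jk}(x')|\leq\lambda|x-x'|,\qquad
\lambda^{-1}|\xi|^2\leq A(x)\xi\cdot\xi\leq\lambda|\xi|^2
\end{equation}
for all $x,x',\xi\in\R^N$ and all $j,k$. The solution is $u(\cdot,t)=e^{-tL}u_0$, where $L=-\dv(A\nabla\cdot)$ is the nonnegative self-adjoint operator on $L^2(\R^N)$ with form domain $H^1(\R^N)$. Functions are taken to be real; for complex data, treat the real and imaginary parts separately.

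We write $B_s(x)$ and $B_s(x,y)$ for the open balls of radius $s$ about $x\in\R^N$ and $(x,y)\in\R^{N}\times\R$, and we set $Q_r(x):=x+[-r,r]^N$. A \emph{cube} is always a set of this form. The center and the diameter of a cube $Q$ are denoted by $x_Q$ and $d_Q$, and Lebesgue measure by $|\cdot|$.

\subsection{Main results}

We give a new proof of the two main theorems of Duan, Yu and Zhang \cite{DYZ}.

\begin{theorem}\label{thm1}
Let $r,\rho>0$. Suppose that the cubes $Q_r(x_i)$, $i\geq1$, cover $\R^N$ and have pairwise disjoint interiors. Let $\omega=\bigcup_i\omega_i$, where each $\omega_i\subset B_{r/2}(x_i)$ is measurable and $|\omega_i|\geq\rho|B_r(x_i)|$. There are $C>0$ and $\sigma\in(0,1)$, depending only on $r,N,\lambda,\rho$, such that
\begin{equation}\label{interp}
\int_{\R^N}|u(x,T)|^2dx\leq Ce^{C/T}\left(\int_\omega|u(x,T)|^2dx\right)^{\sigma}\left(\int_{\R^N}|u_0(x)|^2dx\right)^{1-\sigma}
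\end{equation}
for every $T>0$ and every solution $u$ of \eqref{heat}.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\omega$ be as in Theorem \ref{thm1}, and let $E\subset(0,T)$ have positive measure. There is $\tilde C=\tilde C(E,r,N,\lambda,\rho)>0$ such that every solution $u$ of \eqref{heat} satisfies
\[
\int_{\R^N}|u(x,T)|^2dx\leq e^{\tilde C}\int_{\omega\times E}|u(x,t)|^2dxdt.
\]
If $E=(0,T)$, one can take $\tilde C=C(r,N,\lambda,\rho)/\min\{1,T\}$.
\end{theorem}

\begin{remark}
In \cite[Theorems 1.1 and 1.2]{DYZ} both right-hand sides carry a further factor $e^{CT}$, which our argument does not produce. Since $1/\min\{1,T\}\leq T+1/T$, the last assertion above gives \cite[Remark 1.3]{DYZ}.
\end{remark}

\subsection{Motivation and novelty}

For $A=\mathrm{Id}$, these results go back to \cite{EV,WWZZ}, where solutions are analytic in $x$. Under \eqref{coef} analyticity is lost, and the difficulty is to obtain a H\"older estimate from a set that may have empty interior. In \cite{DYZ} the problem is reduced to an elliptic one by a localized Fourier transform in time. The shortest earlier proof that we know is due to Burq and Moyano \cite{BM}. They build the elliptic solution with the spectral theorem and obtain a spectral inequality, from which both theorems follow by standard arguments.

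In both proofs the measurable set is handled by quoting the theorem of Logunov and Malinnikova on gradients \cite[Theorem 5.1]{LM}, and the same is true of the recent extension to manifolds \cite{DLR}. The proof of that theorem uses Logunov's bound on the number of cubes with large doubling index \cite{Lo1,Lo2}, the estimates of Cheeger, Naber and Valtorta for critical sets \cite{CNV}, and a double induction. Wang and Zhang \cite{WZ} have recently avoided it for the Laplacian with a bounded space-time potential, by using Gaussian frequencies and local bounds for Hermite functions. Their one-time estimate suffices for observability, but it is not of H\"older type.

Our proof needs none of these tools, and no spectral inequality. We show directly that the mean of $\log(\max_Q|f|/|f|)$ over a cube $Q$, where $f=u(\cdot,T)$, is at most a constant times the doubling index of an elliptic extension of $f$. To do so, we cut $Q$ into a fixed number of subcubes. On a subcube where $|f|$ attains its maximum, either the index is halved or $|f|$ varies by at most a factor of two. On the other subcubes the index does not increase. The best constant $K$ in the desired bound therefore satisfies $K\leq(1-c)K+C$ with $c>0$. The inequalities of Jensen and H\"older then give \eqref{interp}. Unlike \cite{LM,BM}, this argument says nothing about sets of measure zero, which the two theorems do not involve.

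Several ideas are borrowed. The doubling inequality is due to Garofalo and Lin \cite{GL}. Lemma \ref{cauchy} is the classical stability estimate for the Cauchy problem \cite{Lin}, and deriving it from three balls after an extension across the boundary is the method of \cite{ARRV}. The index of a cube is taken from \cite{Lo1}, and the halving in Lemma \ref{sub} is a form of Logunov's hyperplane lemma \cite[Lemma 4.1]{Lo1}. The closest earlier argument is in the lecture notes \cite{LMnotes}, where one good subcube and a double induction give the Remez inequality for sets of positive volume. That inequality does not apply here, because $\omega\times\{0\}$ is a null set in $\R^{N+1}$. The elliptic extension is that of \cite{JL,BM}, and Section \ref{sec4} is a multiplicative form of the telescoping argument of \cite{Mi,PW}. What we add is the dichotomy at the maximum point, which treats large and bounded indices together, and the absorption argument of Lemma \ref{mean}, which replaces both the induction and its base case.

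\subsection{Plan of this paper}

Section \ref{sec2} contains the elliptic estimates. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec3} and \ref{sec4}. The appendix recalls the proof of the doubling inequality, so that the only facts on elliptic equations used without proof are the basic ones in \cite[Chapter 8]{GT}.

\section{Some auxiliary lemmas}\label{sec2}

Set
\[
\kappa:=\lceil16\lambda\rceil,\qquad R:=4\kappa\sqrt N\,r,\qquad
Pg:=\dv_x(A(x)\nabla_xg)+\partial_y^2g .
\]
In this section and in the appendix, a \emph{solution} is a weak solution of $Pg=0$, and the constants $C,C_1,C_2,\ldots\geq1$ depend only on $r,N,\lambda$. The value of $C$ may change from one occurrence to the next.

\subsection{Doubling and stability estimates for elliptic equations}

Solutions belong to $C^1\cap H^2_{\rm loc}$. If $g$ is a solution in $B_{2s}(X)\subset\R^{N+1}$ and $s\leq R$, the interior estimates \cite[Chapter 8]{GT} give
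\begin{equation}\label{reg}
\sup_{B_s(X)}\big(|g|+s|\nabla g|\big)\leq Cs^{-\frac{N+1}2}\|g\|_{L^2(B_{2s}(X))}\leq C\sup_{B_{2s}(X)}|g|.
\end{equation}
We use the doubling inequality of \cite{GL} in the following form (see the appendix).

\begin{lemma}\label{doubling}
Let $0<s\leq t\leq R$, let $g$ be a bounded solution in $B_{\kappa t}(X)$, and put $S(\tau):=\sup_{B_\tau(X)}|g|$. If $S(2t)>0$, then $S(s)>0$ and
\begin{equation}\label{dbl}
\log\frac{S(2s)}{S(s)}\leq C_1+C_1\log\frac{S(\kappa t)}{S(2t)}.
\end{equation}
\end{lemma}

The case $s=t$ gives the three-ball inequality
\begin{equation}\label{three}
S(2t)\leq e\,S(t)^\theta S(\kappa t)^{1-\theta},\qquad\theta:=\frac1{1+C_1}.
\end{equation}

For the rest of this section, $U$ is a solution in $\R^{N+1}$ that is odd in $y$, and
\begin{equation}\label{setting}
V:=\partial_yU,\qquad f:=V(\cdot,0),\qquad M(x,s):=\sup_{B_s(x,0)}|V|.
\end{equation}
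Since the coefficients of $P$ do not depend on $y$, $V$ is also a solution.

\begin{lemma}\label{cauchy}
For $x\in\R^N$ and $0<s\leq R$,
\[
M\Big(x,\frac s{4\kappa}\Big)\leq C\Big(\sup_{B_s(x)}|f|\Big)^\theta M(x,s)^{1-\theta}.
\]
\end{lemma}

\begin{proof}
Write $B=B_s(x,0)$, $M=M(x,s)$ and $\eta=\sup_{B_s(x)}|f|\leq M$. Let $W=U$ for $y>0$ and $W=0$ for $y\leq0$. Then $W$ is Lipschitz in $B$ and $|W|\leq sM$ there. If $\delta$ denotes surface measure on $\{y=0\}$, integration by parts gives
\[
PW=f\delta,\qquad P|y|=2\delta .
\]
Let $H$ be the solution in $B$ with $H-W\in H^1_0(B)$. The two functions $\eta(s-|y|)\pm(W-H)$ are nonnegative on $\partial B$, and $P$ maps them to $(-2\eta\pm f)\delta\leq0$. The weak maximum principle, applied to them and to $H$, yields
\[
|W-H|\leq s\eta\quad\text{and}\quad|H|\leq sM\qquad\text{in }B.
\]

Take $t=s/(2\kappa)$ and $X=(x,-t)$, so that $B_{\kappa t}(X)\subset B$. On $B_t(X)$ we have $W=0$, hence $|H|\leq s\eta$. By \eqref{three}, $|H|\leq es\eta^\theta M^{1-\theta}$ on $B_{2t}(X)\supset B_t(x,0)$. Thus $|W|\leq4s\eta^\theta M^{1-\theta}$ on $B_t(x,0)$. As $U$ is odd, $|U|$ obeys the same bound on this ball. The gradient estimate in \eqref{reg} for $U$ finishes the proof.
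\end{proof}

\subsection{A bound for the mean of the logarithm}

Fix a cube $Q_0=Q_r(x_0)$ on which $f$ does not vanish identically. For each cube $Q\subset Q_0$, define
\[
m(Q):=\max_Q|f|,\qquad
D(Q):=1+\sup_{x\in Q,\ 0<s\leq d_Q}\log\frac{M(x,2s)}{M(x,s)} .
\]
Note that $m(Q)\leq M(x,d_Q)$ for every $x\in Q$. Apply Lemma \ref{doubling} to $V$ with $t=d_{Q_0}=R/(2\kappa)$. It shows that $M(x,s)>0$ for all $x\in Q_0$ and $s>0$, and that
\begin{equation}\label{mono}
1\leq D(q)\leq D(Q)\leq 2C_1\log\frac{eM(x_0,R)}{m(Q_0)}\qquad\text{for all cubes }q\subset Q\subset Q_0 .
\end{equation}

\begin{lemma}\label{sub}
There is an integer $k=k(r,N,\lambda)\geq1$ with the following property. If a cube $Q\subset Q_0$ is divided into $\kappa^{kN}$ equal cubes and $q$ is one of them, then
\begin{enumerate}
\item[(i)] $0<m(Q)\leq e^{C_3D(Q)}m(q)$;
\item[(ii)] if $m(q)=m(Q)$, then $D(q)\leq D(Q)/2$ or $\min_q|f|\geq m(q)/2$.
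\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1. Comparison of $M$ with $m$.}
Let $s=d_Q/(2\sqrt N)$, so that $B_s(x_Q)\subset Q$. Halving the radius a bounded number of times and then using Lemma \ref{cauchy}, we get
\[
M(x_Q,2d_Q)\leq e^{CD(Q)}M\Big(x_Q,\frac s{4\kappa}\Big)\leq Ce^{CD(Q)}m(Q)^\theta M(x_Q,2d_Q)^{1-\theta}.
\]
Since $D(Q)\geq1$, it follows that
\begin{equation}\label{comp}
0<M(x_Q,2d_Q)\leq e^{C_2D(Q)}m(Q)\qquad\text{for every cube }Q\subset Q_0.
\end{equation}

\textit{Step 2. Choice of $k$ and proof of (ii).}
Suppose that $m(q)=m(Q)$, and let $x\in q$ and $0<s\leq d_q$. By \eqref{dbl} with $t=\kappa^jd_q$,
\[
\log\frac{M(x,2s)}{M(x,s)}\leq C_1+C_1\log\frac{M(x,\kappa^{j+1}d_q)}{M(x,\kappa^jd_q)},\qquad j=0,\dots,k-1.
\]
Since $\kappa^kd_q=d_Q$ and $M(x,d_q)\geq m(q)=m(Q)$, the $k$ logarithms on the right add up to
\[
\log\frac{M(x,d_Q)}{M(x,d_q)}\leq\log\frac{M(x_Q,2d_Q)}{m(Q)}\leq C_2D(Q).
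\]
Averaging over $j$, we obtain
\begin{equation}\label{drop}
D(q)\leq2C_1+\frac{C_1C_2}kD(Q).
\end{equation}
Also, \eqref{reg} for $V$ in $B_{2d_Q}(x_Q,0)$ and \eqref{comp} give
\begin{equation}\label{osc}
m(q)-\min_q|f|\leq d_q\max_Q|\nabla f|\leq C\kappa^{-k}e^{C_2D(Q)}m(q),
\end{equation}
with $C$ independent of $k$. Fix $k\geq4C_1C_2$ so large that $C\kappa^{-k}e^{8C_1C_2}\leq1/2$. If $D(Q)\geq8C_1$, then \eqref{drop} gives $D(q)\leq D(Q)/2$. Otherwise \eqref{osc} gives $\min_q|f|\geq m(q)/2$.

\textit{Step 3. Proof of (i).}
Now let $q$ be any of the subcubes. Halve the radius $k\kappa$ times, note that $2^{k\kappa}\geq\kappa^k$, and apply \eqref{comp} to $q$:
\[
0<m(Q)\leq M(x_q,d_Q)\leq e^{k\kappa D(Q)}M(x_q,d_q)\leq e^{(k\kappa+C_2)D(Q)}m(q).\qedhere
\]
\end{proof}

\begin{lemma}\label{mean}
We have
\[
\frac1{|Q_0|}\int_{Q_0}\log\frac{m(Q_0)}{|f(x)|}\,dx\leq C_4\log\frac{eM(x_0,R)}{m(Q_0)}.
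\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and put
\[
J(Q):=\frac1{|Q|}\int_Q\log\frac{m(Q)+\varepsilon}{|f(x)|+\varepsilon}\,dx,\qquad
K:=\sup_{Q\subset Q_0}\frac{J(Q)}{D(Q)} .
\]
Then $0\leq K\leq\log(1+m(Q_0)/\varepsilon)<+\infty$. Divide a cube $Q\subset Q_0$ as in Lemma \ref{sub}, and let $p=\kappa^{-kN}$. Every subcube $q$ satisfies $J(q)\leq KD(Q)$, by \eqref{mono}. At least one of them has $m(q)=m(Q)$, and for that one (ii) gives $J(q)\leq KD(Q)/2$ or $J(q)\leq\log2$. Together with (i), this yields
\begin{align*}
J(Q)&=p\sum_q\left(J(q)+\log\frac{m(Q)+\varepsilon}{m(q)+\varepsilon}\right)\\
&\leq\Big(1-\frac p2\Big)KD(Q)+\log2+C_3D(Q).
\end{align*}
Divide by $D(Q)\geq1$ and take the supremum over $Q$. We find $K\leq(1-p/2)K+1+C_3$, so $K\leq2(1+C_3)/p$ for every $\varepsilon$. Now let $\varepsilon\to0$ in $J(Q_0)\leq KD(Q_0)$, and use Fatou's lemma and \eqref{mono}.
\end{proof}

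\section{Proof of Theorem \ref{thm1}}\label{sec3}

In this section and the next, $C$ may also depend on $\rho$. We begin with a local interpolation inequality.

\begin{lemma}\label{local}
There is $\sigma=\sigma(r,N,\lambda,\rho)\in(0,1)$ with the following property. Let $U,V,f$ be as in \eqref{setting}, and let $\omega_0\subset Q_0=Q_r(x_0)$ be measurable with $|\omega_0|\geq\rho|B_r(x_0)|$. Then
\[
\|f\|_{L^2(Q_0)}\leq C\|f\|_{L^2(\omega_0)}^\sigma\|V\|_{L^2(B_{2R}(x_0,0))}^{1-\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume that $m:=\max_{Q_0}|f|>0$. Let $\gamma=\rho|B_r(x_0)|/|Q_0|$, which depends only on $\rho$ and $N$. The integrand in Lemma \ref{mean} is nonnegative, so Jensen's inequality gives
\[
\log\frac{m|\omega_0|^{1/2}}{\|f\|_{L^2(\omega_0)}}\leq\frac1{|\omega_0|}\int_{\omega_0}\log\frac m{|f|}\,dx\leq\frac{C_4}\gamma\log\frac{eM(x_0,R)}m .
\]
With $\sigma=\gamma/(\gamma+C_4)$, this reads
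\[
m\leq\big(|\omega_0|^{-1/2}\|f\|_{L^2(\omega_0)}\big)^\sigma\big(eM(x_0,R)\big)^{1-\sigma}.
\]
To conclude, use $\|f\|_{L^2(Q_0)}\leq|Q_0|^{1/2}m$ and bound $M(x_0,R)$ by \eqref{reg}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
By the spectral theorem we may define
\[
U(\cdot,y):=\frac{\sinh(y\sqrt L)}{\sqrt L}\,e^{-TL}u_0,\qquad y\in\R .
\]
The multiplier $\xi^{-1}\sinh(y\xi)e^{-T\xi^2}$ and its $y$-derivatives are bounded and rapidly decreasing in $\xi\geq0$, locally uniformly in $y$. Hence $y\mapsto U(\cdot,y)$ is smooth with values in $\operatorname{Dom}(L)\subset H^1(\R^N)$, and $\partial_y^2U=LU$. So $U$ is a weak solution of $PU=0$ in $\R^{N+1}$ that is odd in $y$. In the notation \eqref{setting},
\[
V(\cdot,y)=\cosh(y\sqrt L)e^{-TL}u_0,\qquad f=u(\cdot,T).
\]
Because $\cosh(y\xi)e^{-T\xi^2}\leq e^{y^2/(4T)}$, we have
\begin{equation}\label{growth}
\int_{-2R}^{2R}\|V(\cdot,y)\|_{L^2(\R^N)}^2dy\leq4Re^{2R^2/T}\|u_0\|_{L^2(\R^N)}^2 .
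\end{equation}

Apply Lemma \ref{local} on each $Q_r(x_i)$, square, and sum. H\"older's inequality for series gives
\[
\|f\|_{L^2(\R^N)}^2\leq C\Big(\sum_i\|f\|_{L^2(\omega_i)}^2\Big)^\sigma\Big(\sum_i\|V\|_{L^2(B_{2R}(x_i,0))}^2\Big)^{1-\sigma}.
\]
The sets $\omega_i$ are disjoint, so the first sum equals $\|f\|^2_{L^2(\omega)}$. If $|x-x_i|<2R$, then $Q_r(x_i)\subset B_{3R}(x)$, and for a given $x$ this happens for at most $|B_{3R}(x)|/(2r)^N$ indices $i$. The second sum is therefore at most $C$ times the left-hand side of \eqref{growth}. This proves \eqref{interp}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

Put
\[
a(t):=\|u(\cdot,t)\|_{L^2(\R^N)}^2,\qquad b(t):=\|u(\cdot,t)\|_{L^2(\omega)}^2,\qquad I:=\int_Eb(t)\,dt .
\]
The function $a$ is nonincreasing. By the Lebesgue density theorem there are $\ell\geq0$ and $h\in(0,1]$, depending only on $E$ and $\sigma$, such that $\ell+h\leq\sup E$ and
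\begin{equation}\label{dens}
|(\ell,\ell+\tau)\setminus E|\leq\sigma\tau/8\qquad\text{for }0<\tau\leq h.
\end{equation}
When $E=(0,T)$, we take $\ell=0$ and $h=\min\{1,T\}$. For $j\geq0$ let
\[
\beta:=1-\frac\sigma2,\qquad t_j:=\ell+h\beta^j,\qquad\delta_j:=t_j-t_{j+1}=\frac{\sigma h\beta^j}2 .
\]
By \eqref{dens}, $|(\ell,t_j)\setminus E|\leq\delta_j/4$. Hence $E\cap(t_j-\delta_j/2,t_j)$ has measure at least $\delta_j/4$, and it contains a time $t$ with $b(t)\leq4I/\delta_j$. Theorem \ref{thm1} on the interval $[t_{j+1},t]$, whose length is at least $\delta_j/2$, gives
\[
a(t_j)\leq a(t)\leq Ce^{2C/\delta_j}\Big(\frac{4I}{\delta_j}\Big)^\sigma a(t_{j+1})^{1-\sigma}\leq\exp\Big(\frac C{h\beta^j}\Big)I^\sigma a(t_{j+1})^{1-\sigma}.
\]
Using this for $j=0,\dots,n-1$, and then $a(t_n)\leq a(0)$, we obtain
\[
a(T)\leq a(t_0)\leq\exp\bigg(\frac Ch\sum_{j=0}^{n-1}\Big(\frac{1-\sigma}\beta\Big)^j\bigg)I^{1-(1-\sigma)^n}a(0)^{(1-\sigma)^n}.
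\]
The series converges because $1-\sigma<\beta$. Letting $n\to\infty$ gives $a(T)\leq e^{C/h}I$, which is the theorem with $\tilde C=C/h$.\qed

\section{Appendix: Proof of Lemma \ref{doubling}}

This is the frequency computation of \cite{GL}, arranged as in \cite[Section 2.1]{LMnotes}. Let $n=N+1$ and $\alpha=2\sqrt\lambda$, so that $4\alpha^2\leq\kappa$. Let $\mathcal A_0$ be the value of $\operatorname{diag}(A,1)$ at $X$. The function $G(Z)=g(X+\mathcal A_0^{1/2}Z)$ solves $\dv(\mathcal B\nabla G)=0$ for $|Z|<8\alpha t$. Here $\mathcal B(0)=\mathrm{Id}$, and $\mathcal B$ is symmetric, elliptic and Lipschitz with constants depending only on $N,\lambda$. Put
\[
\nu=\frac Z{|Z|},\qquad\mu=\mathcal B\nu\cdot\nu,\qquad Y=\frac{\mathcal BZ}\mu,\qquad w=\mathcal B\nabla G\cdot\nabla G .
\]
For $0<\tau\leq4\alpha t$ and $B_\tau=\{|Z|<\tau\}$, define the locally absolutely continuous functions
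\begin{align*}
\mathcal H(\tau)&:=\tau^{1-n}\int_{\partial B_\tau}\mu G^2=\tau^{-n}\int_{B_\tau}\dv(G^2\mathcal BZ),\\
\mathcal E(\tau)&:=\tau^{2-n}\int_{B_\tau}w=\tau^{2-n}\int_{\partial B_\tau}G\,\mathcal B\nabla G\cdot\nu .
\end{align*}

\textit{Step 1. Monotonicity of the frequency.}
Almost everywhere we have $\mu=1+O(|Z|)$, $\nabla\mu=O(1)$, $\dv(\mathcal BZ)=n\mu+O(|Z|)$ and $\nabla Y=\mathrm{Id}+O(|Z|)$. Differentiating the second expression for $\mathcal H$ gives
\begin{equation}\label{Hprime}
\mathcal H'=\frac{2\mathcal E}\tau+O(\mathcal H).
\end{equation}
The equation for $G$ gives the Rellich identity
\[
\dv\big(wY-2(Y\cdot\nabla G)\mathcal B\nabla G\big)=\big(n-2+O(|Z|)\big)w .
\]
Integrate it over $B_\tau$, noting that $Y\cdot\nu=\tau$ and $Y\cdot\nabla G=\tau\mu^{-1}\mathcal B\nabla G\cdot\nu$ on $\partial B_\tau$. With the Cauchy--Schwarz inequality we find, wherever $\mathcal H>0$,
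\[
\mathcal E'=2\tau^{2-n}\int_{\partial B_\tau}\frac{(\mathcal B\nabla G\cdot\nu)^2}\mu+O(\mathcal E)\geq\frac{2\mathcal E^2}{\tau\mathcal H}-C\mathcal E .
\]
There the frequency $F:=\mathcal E/\mathcal H\geq0$ therefore satisfies
\begin{equation}\label{freq}
F'\geq-CF,\qquad(\log\mathcal H)'=\frac{2F}\tau+O(1).
\end{equation}

\textit{Step 2. Passage to suprema.}
By \eqref{Hprime}, $e^{C\tau}\mathcal H(\tau)$ is nondecreasing. The local boundedness estimate then gives $\sup_{B_{\tau/2}}G^2\leq C\tau^{-n}\int_{B_\tau}G^2\leq C\mathcal H(\tau)$. Since $\mathcal A_0^{1/2}$ distorts lengths by a factor of at most $\alpha/2$,
\begin{equation}\label{equiv}
C^{-1}S(\tau/\alpha)^2\leq\mathcal H(\tau)\leq CS(\alpha\tau)^2 .
\end{equation}
Let $\tau_0=2\alpha t$. As $S(2t)>0$, we have $\mathcal H>0$ on $[\tau_0,2\tau_0]$. If $\mathcal H>0$ on $(\tau_1,\tau_0]$ with $\tau_1>0$, then \eqref{freq} shows that $F\leq CF(\tau_0)$ and that $\log\mathcal H$ is bounded on this interval, so $\mathcal H(\tau_1)>0$. Hence $\mathcal H>0$ on $(0,2\tau_0]$, and $S(s)>0$ by \eqref{equiv}. Moreover, $F\leq CF(\tau_0)$ on $(0,\tau_0]$ and $F(\tau_0)\leq CF$ on $[\tau_0,2\tau_0]$. Integrating the second relation in \eqref{freq} over $[s/\alpha,2\alpha s]$ and over $[\tau_0,2\tau_0]$, and using \eqref{equiv}, we conclude that
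\begin{align*}
2\log\frac{S(2s)}{S(s)}&\leq C+\log\frac{\mathcal H(2\alpha s)}{\mathcal H(s/\alpha)}\leq C+CF(\tau_0)\\
&\leq C+C\log\frac{\mathcal H(2\tau_0)}{\mathcal H(\tau_0)}\leq C+C\log\frac{S(\kappa t)}{S(2t)} .
\end{align*}
This is \eqref{dbl}.\qed

\end{document}
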